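\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Trees with small branches]{Trees with small branches and the chromatic symmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $c>0$ with the following property. If a tree with $n$ vertices has a vertex whose deletion leaves components with at most $cn$ vertices each, then no other tree has the same chromatic symmetric function. The components themselves are arbitrary. Equivalently, each tree in a counterexample to Stanley's tree isomorphism conjecture has an edge with more than $cn$ vertices on both sides. The main case is that of many components of the same order, where the chromatic symmetric function leads to a Prouhet--Tarry--Escott system over the field $\QQ(u)$. We show that rooted trees give no nontrivial solution of this system.
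\end{abstract}
\maketitle

\section{Introduction}

The \emph{chromatic symmetric function} of a graph $G$, defined by Stanley in \cite{stanley}, is
\[X_G=\sum_{\kappa}\prod_{v\in V(G)}x_{\kappa(v)},\]
where $\kappa$ runs through the proper colorings of $G$ by positive integers. \emph{Stanley's tree isomorphism problem} asks whether two trees with the same chromatic symmetric function must be isomorphic. We say that a tree $T$ is \emph{determined by $X_T$} if every tree $T'$ with $X_{T'}=X_T$ is isomorphic to $T$.

The answer is positive for trees with at most $29$ vertices \cite{heil}, for spiders \cite{mmw}, for caterpillars \cite{az,loebl}, and for trees with two vertices of degree at least three \cite{wyz}. Aliste-Prieto, de Mier, Orellana and Zamora \cite{marked} used marked graphs to settle proper trees of diameter at most $5$, and Gonzalez, Orellana and Tomba \cite{got} extended this to all trees of diameter at most $5$. More recently, Zeng \cite{zeng} and Awan \cite{awan} treated proper trees in whose weighted core only leaves have repeated weights, and Orellana and Tomba \cite{ot} showed that the case of proper trees is equivalent to the whole problem. Each of the infinite families just listed is defined by restricting the shape of the entire tree.

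In this paper we prove a reconstruction theorem that restricts only the orders of the branches at one vertex (Corollary~\ref{coro:main}):
\begin{quote}
\emph{There is an absolute constant $c>0$ such that a tree $T$ with $n$ vertices is determined by $X_T$ whenever it has a vertex whose deletion leaves components with at most $cn$ vertices each.}
\end{quote}
For instance, take any $\lceil 1/c\rceil$ or more rooted trees of a common order, however large, and join their roots to a new vertex. The resulting tree is determined by its chromatic symmetric function. We do not solve Stanley's problem. Our constant $c$ is extremely small, and the hypothesis forces a vertex of degree about $1/c$ or more.

The difficulty lies in branches of equal order. Aliste-Prieto, de Mier and Zamora \cite{pte} turned solutions of the Prouhet--Tarry--Escott problem into pairs of non-isomorphic trees, each with many branches of one order, whose power sum expansions agree on all partitions up to a prescribed length. In general, if there are $m$ largest branches and little else, then the large parts in the power sum expansion give slightly fewer than $m$ power sums of $m$ rational functions attached to the branches, each to a limited precision. This is not enough for Newton's identities, and most of the paper is spent closing the gap.

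We begin by showing that it suffices to recover a \emph{sum} over the branches, rather than the branches one at a time. This uses a rooted version of the $U$-polynomial (compare \cite{rooted}), and the known fact that rooted trees are distinguished by irreducible polynomials that count subtrees \cite{gm,cg}. For Eisenstein's criterion in this setting see \cite{liu,burghart}. If the sums differ, we attach to each branch a point of the plane over $\QQ(u)$ and separate these points by products of lines, in the manner of the Cayley--Bacharach theorems \cite{egh}. It follows that the polynomials of the branches, apart from their lowest terms, span a space of bounded dimension. A uniform ascending chain condition, of the kind proved by Seidenberg \cite{seidenberg}, then bounds $m$.

The plan of the paper is the following. Section~\ref{sec:prelim} collects definitions and two facts about polynomials. Section~\ref{sec:two} reduces reconstruction to a sum over branches. In Section~\ref{sec:largest} we derive the Prouhet--Tarry--Escott system and settle the easier cases. Section~\ref{sec:sep} proves the bound on the dimension, and Section~\ref{sec:noether} studies power sums in bounded dimension. The reconstruction theorem, and its consequence for the $M$- and $D$-polynomials of \cite{marked}, are in Section~\ref{sec:app}.

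\section{Preliminaries: rooted polynomials and valuations}\label{sec:prelim}

\subsection{The $U$-polynomial of a forest}
We write $|G|$ for the \emph{order} of a graph $G$, that is, its number of vertices. Subtrees are nonempty. We regard the power sums $p_1,p_2,\ldots$ as indeterminates, with $p_k$ of degree $k$, and put $\partial_k=\partial/\partial p_k$. The \emph{$U$-polynomial} \cite{nw} of a forest $G$ is
\[U_G=\sum_{A\subseteq E(G)}\ \prod_{C}p_{|C|},\]
where $C$ runs through the components of $(V(G),A)$. By \cite[Theorem 2.5]{stanley},
\[X_G=(-1)^{|G|}U_G(-p_1,-p_2,\ldots),\]
so $X_G$ and $U_G$ determine each other. Selecting one component of order $k$ gives
\begin{equation}\label{eq:derivative}
\partial_kU_G=\sum_{|S|=k}U_{G-S},
\end{equation}
the sum being over the subtrees $S$ of order $k$. Differentiation in the power sums was used for the tree problem in \cite{wyz}, following \cite{stanley}.

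\subsection{Rooted trees}
The \emph{branches} of a tree $T$ at a vertex $o$ are the components of $T-o$, each rooted at its vertex adjacent to $o$. The branches of a rooted tree are its branches at the root. Isomorphisms of rooted trees preserve roots. For a rooted tree $B$ define
\begin{equation}\label{eq:F}
F_B(z)=U_B+\sum_{S}z^{|S|}U_{B-S}=U_B+z\prod_{C}F_C(z),
\end{equation}
where $S$ runs through the subtrees containing the root and $C$ through the branches of $B$. The polynomial $F_B$ is monic of degree $|B|$ in $z$, and it is homogeneous of degree $|B|$ when $z$ has degree $1$. It does not involve $p_k$ for $k>|B|$, and $\partial_{|B|}F_B=1$.

\subsection{Valuations}
Let $\nu$ be the order of vanishing at $u=0$ on $\QQ(u)$, with $\nu(0)=\infty$, and let $\OO=\{y:\nu(y)\ge0\}$. Congruences between polynomials over $\OO$ are coefficientwise. We often use the fact that a nonzero $y\in\QQ[u]$ satisfies $\nu(y)\le\deg y$. We order $\QQ(u)$ by making $u$ a positive infinitesimal, so that $0\le y\le y'$ implies $\nu(y)\ge\nu(y')$.

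Let $e_k$ be the $k$th elementary symmetric polynomial. Since $\QQ\subset\OO$, Newton's identities show that two families in $\OO$ have congruent power sums of degrees $1,\ldots,k$ modulo $u^N$ if and only if they have congruent $e_1,\ldots,e_k$.

\begin{lemma}\label{lem:real}
Let $y_1,\ldots,y_M\in\OO$ and let $N(k)$ be the sum of the $k$ smallest of the numbers $\nu(y_j)$. Then $\nu(e_k(y))\ge N(k)$ for $1\le k\le M$, with equality for at least one of any two consecutive values of $k$.
\end{lemma}
\begin{proof}
The inequality is clear. Number the $y_j$ by increasing valuation and let $1\le k<M$. There is equality for $k$ if $\nu(y_k)<\nu(y_{k+1})$ or $y_k=0$. Otherwise let $y_{a+1},\ldots,y_{a+l}$ be the terms with the same valuation as $y_k$, and let $c_1,\ldots,c_l\in\QQ\setminus\{0\}$ be their lowest coefficients in $u$. Strict inequality for both $k$ and $k+1$ would give $e_{k-a}(c)=e_{k-a+1}(c)=0$. Then some derivative of $\prod(x+c_i)$ would have a multiple root at $0$. This polynomial has only real roots, so by Rolle's theorem it would vanish at $0$, which it does not.
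\end{proof}

The next statement is known as Haj\'os's lemma. It follows from the nonvanishing of the Vandermonde determinant.

\begin{lemma}\label{lem:hajos}
A nonzero polynomial in $\QQ[s]$ that is divisible by $(1-s)^k$ has at least $k+1$ nonzero coefficients.
\end{lemma}

\section{The two-color specialization}\label{sec:two}

We denote by a bar the substitution $p_k\mapsto 2(-1)^{k-1}$ for all $k$. For a tree $G$ with edge set $E$ we have
\[\overline{U_G}=\sum_{A\subseteq E}2^{|E|-|A|+1}(-1)^{|A|}=2,\]
the number of proper colorings with two colors. For a rooted tree $B$ and $k\ge1$ put
\[f_B(z)=\overline{F_B(z)},\qquad f_{B,k}(z)=\overline{\partial_kF_B(z)}.\]
By \eqref{eq:F}, $f_B=2+z\prod_Cf_C$. Hence $f_B(0)=2$ and, by induction, $f_B(-1)=1$.

\begin{lemma}\label{lem:eisenstein}
Each $f_B$ is irreducible over $\QQ$. A product $\prod_if_{B_i}$ determines the multiset of rooted trees $B_i$ up to isomorphism.
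\end{lemma}
\begin{proof}
By induction $f_B\equiv z^{|B|}\pmod 2$, so Eisenstein's criterion applies. Factoring $(f_B-2)/z$ into monic irreducibles gives the polynomials of the branches of $B$. So $f_B$ determines $B$, again by induction, and unique factorization finishes the proof.
\end{proof}

\begin{prop}\label{prop:key}
For every rooted tree $B$ and every $k\ge1$,
\begin{align}
[z^k]f_B&=2f_{B,k}(-1)-f_{B,k}(0),\label{eq:key}\\
\overline{\partial_kU_B}&=[z^k]f_B+2\sum_Cf_{C,k}(-1),\label{eq:first}
\end{align}
where $C$ runs through the branches of $B$.
\end{prop}
\begin{proof}
For a vertex $v$ let $B_v$ be the rooted tree formed by $v$ and its descendants, and put $\sigma(B)=\sum_v[z^k]f_{B_v}$. In \eqref{eq:derivative}, group the subtrees $S$ by their vertex $v$ nearest to the root. If $v$ is not the root, then $B-S$ has one more component than $B_v-S$. Therefore
\begin{equation}\label{eq:sigma}
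\overline{\partial_kU_B}=[z^k]f_B+2\sum_C\sigma(C)=2\sigma(B)-[z^k]f_B.
\end{equation}
Differentiating \eqref{eq:F} and using $f_C(-1)=1$ we get
\[f_{B,k}(0)=\overline{\partial_kU_B},\qquad f_{B,k}(-1)=\overline{\partial_kU_B}-\sum_Cf_{C,k}(-1).\]
By induction and \eqref{eq:sigma}, $f_{B,k}(-1)=\sigma(B)$. Both identities now follow from \eqref{eq:sigma}.
\end{proof}

\begin{example}
If $B$ is a single edge, then $F_B=z^2+p_1z+p_1^2+p_2$. Thus $f_B=z^2+2z+2$ and $f_{B,1}=z+4$. For $k=1$, Equation~\eqref{eq:key} reads $2=2\cdot3-4$.
\end{example}

\begin{coro}\label{coro:sum}
Let $T$ and $T'$ be rooted trees with $X_T=X_{T'}$. Suppose that for every $k$ the sum of $f_{B,k}$ over the branches $B$ of $T$ equals the corresponding sum for $T'$. Then $T\cong T'$.
\end{coro}
\begin{proof}
Equation~\eqref{eq:first} gives $f_T=f_{T'}$, and Lemma~\ref{lem:eisenstein} applies.
\end{proof}

\section{On the largest branches}\label{sec:largest}

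In this section and the next, $T$ and $T'$ are trees of order $n\ge2$ with $X_T=X_{T'}$, and $o$ is a vertex of $T$ whose largest branches have order $b<n/2$. We let $m$ be the number of branches of order $b$ at $o$, and $n_0=n-1-mb$ the total order of the other branches.

\subsection{Comparing the two trees}
The first part of the next lemma is the standard link between the centroid and partitions with two parts; see \cite{os}.

\begin{lemma}\label{lem:degree}
There is a vertex $o'$ of $T'$ with exactly $m$ branches of order $b$ and no larger branch. If $P$ and $P'$ are the products of the $F_B$ over the branches at $o$ and at $o'$, then
\begin{equation}\label{eq:degree}
\deg_z(P-P')<b.
\end{equation}
\end{lemma}
\begin{proof}
The coefficient of $p_kp_{n-k}$ in $U_T$ counts the edges whose two sides have orders $k$ and $n-k$. So in $T'$, as in $T$, the smaller side of each edge has order at most $b$, with equality for exactly $m$ edges. Take for $o'$ a centroid of $T'$, that is, a vertex whose branches have order at most $n/2$. A subtree of $T$ of order $k>b$ contains $o$, so $\partial_kU_T=[z^k]\,zP$ by \eqref{eq:derivative} and \eqref{eq:F}. The same holds in $T'$.
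\end{proof}

Let $B_j$, $j\in I_+$, be the branches of order $b$ at $o$, and let $B_j$, $j\in I_-$, be those at $o'$. Put $I=I_+\sqcup I_-$ and $\eps_j=\pm1$ for $j\in I_\pm$. Let $P_0$ and $P_0'$ be the products of the $F_B$ over the smaller branches. These do not involve $p_b$, and neither do the polynomials $H_\pm=\sum_{j\in I_\pm}(F_{B_j}-p_b)$, which have degree $b$ in $z$. The coefficients of $p_b^m$ and $p_b^{m-1}$ in \eqref{eq:degree} give
\begin{equation}\label{eq:two}
\deg_z(P_0-P_0')<b,\qquad \deg_z\bigl(P_0(H_+-H_-)+(P_0-P_0')H_-\bigr)<b.
\end{equation}

\begin{prop}\label{prop:easy}
If $n_0\ge2b$, or if $B_i\cong B_j$ for some $i\in I_+$ and $j\in I_-$, then $T\cong T'$.
\end{prop}
\begin{proof}
If $n_0\ge2b$, then \eqref{eq:two} forces first $H_+=H_-$ and then $P_0=P_0'$. So in both cases $P$ and $P'$ have a common factor of degree at least $b$ in $z$. By \eqref{eq:degree} they are equal, and Lemma~\ref{lem:eisenstein} applies to $\overline{P}=\overline{P'}$.
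\end{proof}

\subsection{A Prouhet--Tarry--Escott system}
Put $q=20000$. Until the end of Section~\ref{sec:sep} we assume that
\begin{equation}\label{eq:standing}
m\ge q,\qquad n_0<2b,\qquad B_i\not\cong B_j\ \text{ for all }i\in I_+,\ j\in I_-.
\end{equation}
Let $\widehat F_B=u^{|B|}F_B(1/u)$, a polynomial in $u$ with constant term $1$. Since $n-b>(m-1)b$, inequality \eqref{eq:degree} gives
\begin{equation}\label{eq:log}
\sum_{B\text{ at }o}\log\widehat F_B\equiv\sum_{B\text{ at }o'}\log\widehat F_B\pmod{u^{(m-1)b}}
\end{equation}
in $\QQ[p_1,p_2,\ldots][[u]]$. For $j\in I$ and $k\ge1$ define
\[a_j=u^bf_{B_j}(1/u),\qquad \alpha_j=1/a_j,\qquad d_{j,k}=u^bf_{B_j,k}(1/u).\]
The $a_j$ and $d_{j,k}$ are polynomials in $u$ of degree at most $b$, and $a_j\equiv1\pmod u$. By Lemma~\ref{lem:eisenstein}, $a_i=a_j$ only if $B_i\cong B_j$, and then $\eps_i=\eps_j$. In all other cases $\nu(\alpha_i-\alpha_j)=\nu(a_i-a_j)\le b$.

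\begin{lemma}\label{lem:moments}
If $\pi\in\OO[x]$ has degree at most $l$, then for all $k\ge1$
\[\nu\Bigl(\sum_{j\in I}\eps_j\pi(\alpha_j)\Bigr)\ge(m-1-l)b,\qquad
\nu\Bigl(\sum_{j\in I}\eps_jd_{j,k}\alpha_j^2\pi(\alpha_j)\Bigr)\ge(m-2-l)b.\]
\end{lemma}
\begin{proof}
For $i\ge1$, applying $\partial_b^i$ to \eqref{eq:log} and dividing by $u^{ib}$ shows that $\sum_j\eps_j\widehat F_{B_j}^{-i}$ vanishes to order at least $(m-1-i)b$ in $u$. This also holds for $i=0$. Specializing gives the first inequality for $\pi=x^i$. Applying $\partial_k$ before specializing gives the second for $\pi=x^{i-1}$.
\end{proof}

Let $\Pi_\pm(x)=\prod_{j\in I_\pm}(x-\alpha_j)$, and let $\rho$ be the least valuation of a coefficient of $\Pi_+-\Pi_-$. Then $1\le\rho<\infty$.

\begin{prop}\label{prop:deep}
If $\rho>4b$, then $T\cong T'$.
\end{prop}
\begin{proof}
Let $\Gamma=\Pi_+'''$. For $i\in I_-$ the product $\Pi_+(\alpha_i)$ has valuation at least $\rho$, and each of its factors has valuation at most $b$. Hence $\nu(\Gamma(\alpha_i))\ge\rho-3b>b$. By symmetry the same holds for $i\in I_+$, because $\Gamma\equiv\Pi_-'''\pmod{u^\rho}$.

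Since $\Pi_+\equiv(x-1)^m\pmod u$, the value $\Gamma(0)$ is a unit of $\OO$. So there are $\lambda,\pi\in\OO[x]$, of degrees at most $1$ and $m-4$, with $1=\lambda\Gamma+x^2\pi$. By Lemma~\ref{lem:moments}, $\sum_j\eps_jd_{j,k}$ has valuation greater than $b$. Being a polynomial of degree at most $b$, it is zero. Thus $\sum_j\eps_jf_{B_j,k}=0$ for all $k$.

By \eqref{eq:key} we also have $\sum_j\eps_jf_{B_j}=0$, that is, $\overline{H_+}=\overline{H_-}$. Now \eqref{eq:two} gives $\overline{P_0}=\overline{P_0'}$, so the smaller branches at $o$ and $o'$ agree by Lemma~\ref{lem:eisenstein}. Corollary~\ref{coro:sum} finishes the proof.
\end{proof}

\section{Separating the largest branches}\label{sec:sep}

Throughout this section we assume \eqref{eq:standing} and $\rho\le4b$. Fix one of the $a_j$, call it $a_*$, and put
\[\xi_j=a_j-a_*,\qquad S_k=\sum_{j\in I}\eps_j\xi_j^k,\qquad r=\min_{i,j\in I}\nu(a_i-a_j)\ge1.\]
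The two conclusions needed later are Lemma~\ref{lem:Sk} and Corollary~\ref{coro:rank}.

\begin{lemma}\label{lem:Sk}
We have $\nu(S_k)\ge\rho$ for all $k\ge1$, with equality for all but at most five values of $k$ in $\{1,\ldots,m\}$. Moreover, $mr\le5b$.
\end{lemma}
\begin{proof}
Let $G_\pm(s)=\prod_{j\in I_\pm}(1+s\xi_j)$ and $A_\pm=\prod_{j\in I_\pm}a_j$, and let $e_k^\pm=e_k(\alpha_j:j\in I_\pm)$. From $1+s\xi_j=a_j(s+\alpha_j(1-a_*s))$ we get
\[\frac{G_+}{A_+}-\frac{G_-}{A_-}=\sum_{k=0}^m(e_k^+-e_k^-)(1-a_*s)^ks^{m-k}=u^\rho\Delta(s),\qquad \Delta\in\OO[s].\]
By Lemma~\ref{lem:moments}, $\nu(e_k^+-e_k^-)\ge5b>\rho$ for $k\le m-6$. So the reduction of $\Delta$ modulo $u$ is a nonzero multiple of $(1-s)^{m-5}$ of degree at most $m$. By Lemma~\ref{lem:hajos}, at most five of its $m+1$ coefficients vanish. As $G_-\equiv A_-\equiv1\pmod u$, taking logarithms gives
\[(-1)^{k-1}S_k/k\equiv u^\rho\,[s^k]\Delta\pmod{u^{\rho+1}}\qquad(k\ge1).\]
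This proves the first assertion. For some $k\ge m-5$ we then have $kr\le\nu(S_k)=\rho\le4b$, which gives the second.
\end{proof}

\subsection{A second coordinate}
By Lemma~\ref{lem:Sk}, $b-r>b/2$. So for every branch $B$ at $o$ or $o'$ the polynomial $\widehat F_B$ has total degree at most $1$ in $p_b$ and $p_{b-r}$. By homogeneity, $u^{r-b}\partial_{b-r}\widehat F_B$ is a polynomial in $u$ of degree at most $r$ that involves no $p_k$ with $k>r$. We attach to $B$ the point
\[\Bigl(u^{-b}\,\overline{\partial_b\log\widehat F_B},\ \ u^{r-b}\,\overline{\partial_{b-r}\log\widehat F_B}\Bigr)\in\OO^2.\]
For $j\in I$ this point is $Q_j=(\alpha_j,\beta_j)$, where
\[\beta_j=g_j\alpha_j,\qquad g_j=u^rf_{B_j,b-r}(1/u)\in\QQ[u],\qquad \deg g_j\le r.\]
By the choice of $r$, the coefficients $[z^{b-r}]f_{B_j}$ are not all equal. Hence, by \eqref{eq:key}, \emph{the $g_j$ are not all equal}.

The point of a smaller branch has the form $(0,\beta)$, with $\beta=0$ or $\nu(\beta)\le r$. If $\beta\ne0$, then the branch has order at least $b-r$, and since $n_0<2b$ each tree has at most three such branches. We enlarge $I_\pm$ to a set $I_\pm^*$ of exactly $m+3$ indices by adding these points and, if necessary, copies of $(0,0)$. We extend the notation $Q_j=(\alpha_j,\beta_j)$ and $\eps_j$ to $I^*=I_+^*\sqcup I_-^*$.

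\begin{lemma}\label{lem:planar}
If $\pi\in\OO[x,y]$ has total degree at most $l$, then for all $k>r$
\begin{align}
\nu\Bigl(\sum_{j\in I^*}\eps_j\pi(Q_j)\Bigr)&\ge(m-1-l)b,\label{eq:m1}\\
\nu\Bigl(\sum_{j\in I}\eps_jd_{j,k}\alpha_j^2\pi(Q_j)\Bigr)&\ge(m-2-l)b.\label{eq:m2}
\end{align}
\end{lemma}
\begin{proof}
For $i+i'\ge1$, the derivative $\partial_b^i\partial_{b-r}^{i'}\log\widehat F_B$ is
\[(-1)^{i+i'-1}(i+i'-1)!\,(\partial_b\log\widehat F_B)^i(\partial_{b-r}\log\widehat F_B)^{i'}.\]
So \eqref{eq:log} gives \eqref{eq:m1} for $\pi=x^iy^{i'}$, and the case $\pi=1$ is trivial. If $i\ge1$, then only the branches of order $b$ contribute. Applying $\partial_k$, which annihilates $\partial_b\widehat F_B$ and $\partial_{b-r}\widehat F_B$, then gives \eqref{eq:m2} for $\pi=x^{i-1}y^{i'}$.
\end{proof}

Put $h=\lfloor(m-5)/2\rfloor$, so that $m/2-3\le h<m/2$.

\begin{lemma}\label{lem:low}
We have $\sum_{j\in I}\eps_jg_j^k=0$ for $1\le k\le h$.
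\end{lemma}
\begin{proof}
Choose $\lambda\in\OO[x]$ of degree at most $k$ with $x^{k+1}\lambda\equiv1$ modulo $(x-1/a_*)^{k+1}$, and let $\pi=xy^k\lambda(x)$. Then $\pi(Q_j)\equiv g_j^k\pmod{u^{(k+1)r}}$ for $j\in I$, and $\pi(Q_j)=0$ for $j\notin I$. We have $\deg\pi\le2k+1$ and $(m-2-2k)b\ge3b>kr$. By \eqref{eq:m1}, the sum in the statement has valuation greater than $kr$. It is a polynomial of degree at most $kr$, so it is zero.
\end{proof}

\subsection{Points near a line}
The next lemma says that if many points of one sign lie near a line, then we gain symmetric functions beyond the range of \eqref{eq:m1}.

\begin{lemma}\label{lem:transfer}
Let $\Lambda\in\OO[x,y]$ have degree at most $1$ and put $\Lambda_j=\Lambda(Q_j)$. Let $K\ge1$ and $\mu\ge K+5$ be integers. Suppose that, for one of the two signs, the numbers $\nu(\Lambda_j)$, $j\in I_\pm^*$, have sum at least $Kb$ after the $\mu$ largest are omitted. Then
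\[\prod_{j\in I_+^*}(1+s\Lambda_j+t\alpha_j)\equiv\prod_{j\in I_-^*}(1+s\Lambda_j+t\alpha_j)\pmod{(u^{Kb},\,t^{\mu-K-3})}.\]
\end{lemma}
\begin{proof}
Put $M=m+3$ and work modulo $u^{Kb}$. By \eqref{eq:m1} and Newton's identities, the two products agree in total degrees up to $M-K-4$. For the sign in the hypothesis, $e_k(\Lambda_j)\equiv0$ when $k\ge M-\mu$. Since $M-\mu+1\le M-K-4$, the same holds for the other sign when $k=M-\mu$ and $k=M-\mu+1$. By Lemma~\ref{lem:real}, for either sign every product of $M-\mu+1$ of the $\Lambda_j$ is congruent to $0$. So the coefficient of $s^kt^l$ vanishes on both sides if $k>M-\mu$. If $k\le M-\mu$ and $l\le\mu-K-4$, then $k+l\le M-K-4$, and the coefficients agree.
\end{proof}

For $i\in I$ let $I_i=\{j\in I:a_j\ne a_i\}$.

\begin{lemma}\label{lem:spread}
For every $i\in I$ we have $|I_i|\ge2m-10$ and $\sum_{j\in I_i}\nu(a_j-a_i)\le30b$.
\end{lemma}
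\begin{proof}
Take $\Lambda=x-\alpha_i$, $K=5$ and $\mu=10$. If the hypothesis of Lemma~\ref{lem:transfer} held, then setting $t=0$ and cancelling $(1-s\alpha_i)^3$ would give $\Pi_+\equiv\Pi_-\pmod{u^{5b}}$, contrary to $\rho\le4b$. So for each sign the numbers $\nu(a_j-a_i)$ have sum less than $5b$ after ten are omitted. Each omitted number is infinite or at most $b$, and infinite ones occur only for the sign of $i$.
\end{proof}

We say that the $g_j$ are \emph{matched} if the multisets $\{g_j:j\in I_+\}$ and $\{g_j:j\in I_-\}$ are equal.

\begin{lemma}\label{lem:lines}
Suppose that the $g_j$ are not matched.
\begin{enumerate}
\item[(a)] At most $m+8$ indices $j\in I$ have the same value of $g_j$.
\item[(b)] Let $i\in I$, and let $\theta\in\OO$ satisfy $\nu(\theta)\le30b/m$. Then the numbers
\[\nu\bigl((a_j-a_i)-\theta(g_j-g_i)\bigr),\qquad j\in I,\]
have sum less than $74b$ after the $m+90$ largest are omitted.
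\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $g_j=\gamma$ for at least $m-h+2$ indices of one sign. For this sign $e_k(g_j-\gamma)=0$ when $k\ge h-1$. By Lemma~\ref{lem:low}, the two signs give the same $e_k(g_j-\gamma)$ when $k\le h$. By Lemma~\ref{lem:real}, the other sign then has $e_k(g_j-\gamma)=0$ for all $k\ge h$, so the $g_j$ are matched. Hence each sign contributes at most $m-h+1\le m/2+4$ indices.

(b) Let $\Lambda=1-a_ix-\theta(y-g_ix)$ and $\eta_j=a_i+\theta(g_j-g_i)$. For $j\in I$,
\[\Lambda_j=1-\alpha_j\eta_j=\alpha_j\bigl((a_j-a_i)-\theta(g_j-g_i)\bigr).\]
If (b) fails, then the hypothesis of Lemma~\ref{lem:transfer} holds with $K=37$ and $\mu=m-h+42\le m/2+45$.

In the resulting congruence, the factor with an index $j\notin I$ is $1+s-s\theta\beta_j$, which equals $1+s$ if $\beta_j=0$. Cancel such factors $1+s$ from both sides until one side has none left, and then put $s=-1$. The factor with an index $j\in I$ becomes $\alpha_j(t+\eta_j)$, so we obtain
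\begin{equation}\label{eq:kappa}
\kappa_+\prod_{j\in I_+}(t+\eta_j)\equiv\kappa_-\prod_{j\in I_-}(t+\eta_j)\pmod{(u^{37b},\,t^{m-h+2})}.
\end{equation}
Here $\kappa_\pm\in\OO$, and one of the two has valuation at most $3(\nu(\theta)+r)\le b$.

By Lemma~\ref{lem:low}, $e_k(\eta_j)$ is the same for both signs when $k\le h$. For the sign in the hypothesis of Lemma~\ref{lem:transfer}, at least $\mu-2\ge h$ indices $j\in I_\pm$ have $\nu(\Lambda_j)>0$, and for these $\eta_j$ is a unit. By Lemma~\ref{lem:real}, one of $e_{h-1}(\eta_j)$ and $e_h(\eta_j)$ is a unit. The coefficients of $t^{m-h+1}$ and $t^{m-h}$ in \eqref{eq:kappa} therefore give $\kappa_+\equiv\kappa_-\pmod{u^{37b}}$. The lower coefficients then show that the $e_k(\eta_j)$ with $k>h$ agree modulo $u^{36b}$. Thus
\[\nu\Bigl(\sum_{j\in I}\eps_j\eta_j^k\Bigr)\ge36b\qquad(1\le k\le m).\]
As the $g_j$ are not matched, there is a least $k\le m$ with $\sum_j\eps_jg_j^k\ne0$. For this $k$ the sum above equals $\theta^k\sum_j\eps_jg_j^k$, whose valuation is at most $m\nu(\theta)+mr\le35b$. This is a contradiction.
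\end{proof}

\subsection{Bounded rank}
Let $i\in I$ and $J\subseteq I$. We say that $i$ is \emph{separated modulo $J$} if there is $\pi\in\OO[x,y]$ with
\[\deg\pi\le m-120,\qquad \pi(Q_j)=0\ \text{ for all }j\in I_i\setminus J,\qquad \nu(\pi(Q_i))\le114b.\]

\begin{prop}\label{prop:separate}
For every $R\subseteq I$ there is $J\subseteq I$ with $|J|\le q$ such that at least half of the elements of $R$ are separated modulo $J$.
\end{prop}
\begin{proof}
\emph{Case 1: the $g_j$ are matched.} Divide $I$ into classes according to the value of $g_j$. There are $k\ge2$ classes, each with at least two elements. For $i$ in the class $V$ let
\[\pi_i=\prod_{\gamma\ne g_i}(y-\gamma x)\prod_{j\in V\cap I_i}(x-\alpha_j),\]
where $\gamma$ runs through the other $k-1$ values. This polynomial vanishes at $Q_j$ for all $j\in I_i$, its degree is at most $k+|V|-2$, and $\nu(\pi_i(Q_i))\le mr+30b\le35b$. Applying \eqref{eq:m1} to $x\pi_i$ shows that $k+|V|\ge m-35$ for every class $V$. In particular $k+2m/k\ge m-35$, so $k=2$ or $k\ge m-38$.

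If $k=2$, then each class has between $m-37$ and $m+37$ elements, and we let $J$ consist of $200$ elements from each. If $k\ge m-38$, then each class has at most $78$ elements, and we let $J$ be the union of $200$ classes. In both cases, deleting from $\pi_i$ the factors needed only for indices in $J$ leaves a polynomial of degree at most $m-120$. So every $i\in I$ is separated modulo $J$.

\smallskip
\emph{Case 2: the $g_j$ are not matched.} Given $i\in I$, define for $j\in I_i$ the slope
\[\theta_j=\frac{a_j-a_i}{g_j-g_i},\]
with $\theta_j=+\infty$ if $g_j=g_i$. Finite slopes lie in $\OO$, because $\nu(g_j-g_i)\le r\le\nu(a_j-a_i)$. List $I_i$ by increasing slope, breaking ties in a fixed way. Call $J$ \emph{good for $i$} if every interval of this list with at least $m/2$ elements contains at least $210$ elements of $J$.

Cut the list into ten consecutive blocks of nearly equal sizes. Each block has between $m/6$ and $m/4$ elements, so every interval as above contains a block. If $J$ is a uniformly random $q$-subset of $I$, then the number of its elements in a given block has mean at least $q/12$ and variance at most its mean. By Chebyshev's inequality, this number is below $210$ with probability less than $1/20$. So $J$ is good for $i$ with probability at least $1/2$, and some $J$ is good for at least half of the elements of $R$. It remains to show that if $J$ is good for $i$, then $i$ is separated modulo $J$.

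Let $j_1,\ldots,j_N$ be the list with the elements of $J$ removed, and put $L=m-120$. Then $L\le N\le2m-420\le2L$. For $1\le e\le N-L$ pair $j=j_e$ with $j'=j_{e+L}$, and take the line
\[\ell_e(x,y)=\det\begin{pmatrix}1&x&y\\a_j&1&g_j\\a_{j'}&1&g_{j'}\end{pmatrix}.\]
It vanishes at $Q_j$ and $Q_{j'}$, and up to a unit its value at $Q_i$ is
\[(a_j-a_i)(g_{j'}-g_i)-(a_{j'}-a_i)(g_j-g_i).\]
Let $\pi$ be the product of all the $\ell_e$ and of the factors $x-\alpha_j$ for the $2L-N$ unpaired indices. Then $\deg\pi\le L$, and $\pi$ vanishes at $Q_j$ for all $j\in I_i\setminus J$.

Let $W_e$ be the interval from $j_e$ to $j_{e+L}$ in the full list. Since $J$ is good, $|W_e|>L+210=m+90$. By Lemma~\ref{lem:lines}(a), $\theta_{j_e}$ is finite. Put $w_e=\nu(\theta_{j_{e+L}}-\theta_{j_e})$, or $w_e=0$ if $\theta_{j_{e+L}}=+\infty$. In the first case $\nu(\ell_e(Q_i))\le2r+w_e$, and in the second $\nu(\ell_e(Q_i))\le r+\nu(a_{j_{e+L}}-a_i)$. By Lemma~\ref{lem:spread},
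\[\nu(\pi(Q_i))\le2mr+30b+\sum_ew_e\le40b+\sum_ew_e.\]
So it is enough to prove that $\sum_ew_e\le74b$.

Suppose not. Every $W_e$ contains $j_L$, and some $w_e$ exceeds $30b/m$. Hence $\theta=\theta_{j_L}$ is finite, and whenever $w_e>0$ we have
\begin{equation}\label{eq:convex}
\nu(\theta_j-\theta)\ge w_e\qquad\text{for all }j\in W_e.
\end{equation}
If $\nu(\theta)>30b/m$, then $\nu(a_j-a_i)\ge\nu(\theta_j)>30b/m$ for more than $m$ indices $j\in I_i$, contrary to Lemma~\ref{lem:spread}. So $\nu(\theta)\le30b/m$.

For an integer $w\ge1$ let $c_w$ be the number of $e$ with $w_e\ge w$. If $c_w>0$, then the union of the corresponding intervals $W_e$ has at least $L+c_w$ elements outside $J$ and at least $210$ in $J$. By \eqref{eq:convex}, at least $m+90+c_w$ of the numbers in Lemma~\ref{lem:lines}(b) are at least $w$. After omitting the $m+90$ largest, their sum is therefore at least $\sum_wc_w=\sum_ew_e>74b$. This contradicts Lemma~\ref{lem:lines}(b).
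\end{proof}

\begin{coro}\label{coro:rank}
Let $d=8q+1$. There are $Z_1,\ldots,Z_d\in\OO$ with $\nu(Z_l)\ge r$, and polynomials $c_{j,l}\in\QQ[u]$ of degree at most $r$, such that $\xi_j=\sum_{l=1}^dc_{j,l}Z_l$ for all $j\in I$.
\end{coro}
\begin{proof}
We first show that the matrix $(d_{j,k})_{j\in I,\,k>r}$ has rank at most $4q$ over $\QQ(u)$. Take a nonzero minor, with row set $R$, restrict all rows to its columns, and choose $J$ by Proposition~\ref{prop:separate}. Suppose that $i$ is separated modulo $J$ by $\pi$. The sum in \eqref{eq:m2} then has valuation at least $118b$. The indices $j$ with $a_j=a_i$ contribute to it a nonzero integer multiple of $d_{i,k}\alpha_i^2\pi(Q_i)$, and all other nonzero terms have $j\in J$. So row $i$ is the sum of a vector in the $\QQ(u)$-span of the rows indexed by $J$ and a vector with entries in $u^{4b}\OO$. Both summands have entries in $\OO$.

Expand the minor by multilinearity in these rows. A term that uses more than $q$ summands of the first kind vanishes, so the minor has valuation at least $4b(|R|/2-q)$. It is a nonzero polynomial of degree at most $b|R|$. Hence $|R|\le4q$.

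It follows that the matrix $(f_{B_j,k}(z))_{j\in I,\,k>r}$ has rank at most $4q$, and so do its values at $z=0$ and $z=-1$. By \eqref{eq:key}, the rational matrix $([z^k]f_{B_j})_{j\in I,\,k>r}$ has rank at most $8q$. In other words, the parts of the $\xi_j$ of degree less than $b-r$ in $u$ span a $\QQ$-vector space of dimension at most $8q$. All its elements have valuation at least $r$. Let $Z_1,\ldots,Z_{8q}$ span this space and put $Z_d=u^{b-r}$.
\end{proof}

\section{Power sums in bounded rank}\label{sec:noether}

This section does not involve trees. We show that the conclusions of Lemma~\ref{lem:Sk} and Corollary~\ref{coro:rank} are incompatible when $m$ is large. We write $Y=(Y_1,\ldots,Y_d)$, and a subscript on a graded module denotes a homogeneous component. The first lemma is a form of the uniform ascending chain condition \cite{seidenberg}.

\begin{lemma}\label{lem:chain}
Let $d\ge1$, and let $\phi$ be a function on the positive integers with integer values $\phi(k)>k$. There is $N$ such that every homogeneous ideal $\mathfrak b$ of $\QQ[Y]$ admits an integer $k_0\ge1$ with $\phi(k_0)\le N$ and
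\[\mathfrak b_k=\QQ[Y]_{k-k_0}\,\mathfrak b_{k_0}\qquad\text{for }k_0\le k\le\phi(k_0).\]
\end{lemma}
\begin{proof}
Fix a monomial order. The equalities hold if the initial ideal of $\mathfrak b$ has no minimal generator with degree in $(k_0,\phi(k_0)]$. Let $l_1=1$ and $l_{i+1}=\phi(l_i)$. If the equalities fail for each of $k_0=l_1,\ldots,l_s$, we obtain a sequence of $s$ monomials, the $i$th of degree at most $l_{i+1}$, none of which divides a later one. Such sequences form a finitely branching tree. It has no infinite path by Dickson's lemma, so it is finite by K\H{o}nig's lemma. Thus $s$ is bounded in terms of $d$ and $\phi$.
\end{proof}

\begin{theorem}\label{thm:noether}
For every $d$ there is $N(d)$ with the following property. Let $r\ge1$, let $Z_1,\ldots,Z_d\in\OO$ have valuation at least $r$, and let $c_{j,l}\in\QQ[u]$ have degree at most $r$, where $j$ runs through a finite set. Given signs $\eps_j$, put
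\[S_k=\sum_j\eps_j\Bigl(\sum_{l=1}^dc_{j,l}Z_l\Bigr)^k.\]
If $\rho$ is an integer with $\nu(S_k)\ge\rho$ for all $k\ge1$, then $\nu(S_k)>\rho$ for at least six values of $k$ in $\{1,\ldots,N(d)\}$.
\end{theorem}
\begin{proof}
Let $\Theta_k=\sum_j\eps_j(\sum_lc_{j,l}Y_l)^k$, so that $S_k=\Theta_k(Z)$. Let $\mathfrak a$ be the ideal of $\QQ(u)[Y]$ generated by the $\Theta_k$, $k\ge1$, and let $\mathcal L=\mathfrak a\cap\OO[Y]$. Since $\mathcal L\cap u\OO[Y]=u\mathcal L$, the quotient $\mathfrak b=\mathcal L/u\mathcal L$ is a homogeneous ideal of $\QQ[Y]$. Apply Lemma~\ref{lem:chain} with
\[\phi(k)=k+k\,\delta(k)+6,\qquad \delta(k)=\dim\QQ[Y]_k,\]
and let $N(d)$ be the resulting bound. By Nakayama's lemma,
\begin{equation}\label{eq:nakayama}
\mathcal L_k=\OO[Y]_{k-k_0}\,\mathcal L_{k_0}\qquad\text{for }k_0\le k\le\phi(k_0).
\end{equation}

The space $\mathfrak a_{k_0}$ has a basis of at most $\delta(k_0)$ elements, each a monomial times some $\Theta_k$ with $k\le k_0$. The coefficients of these elements are polynomials in $u$ of degree at most $k_0r$. So their coefficient matrix has a nonzero maximal minor, of valuation at most $E=\delta(k_0)k_0r$. By Cramer's rule, $u^E\mathcal L_{k_0}$ lies in the $\OO$-span of the basis. At $Y=Z$ each basis element has valuation at least $\rho$, and so each element of $\mathcal L_{k_0}$ has valuation at least $\rho-E$. Since $\Theta_k\in\mathcal L_k$, Equation~\eqref{eq:nakayama} gives
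\[\nu(S_k)\ge\rho-E+(k-k_0)r\qquad\text{for }k_0\le k\le\phi(k_0).\]
The right-hand side exceeds $\rho$ for the last six of these values of $k$.
\end{proof}

\section{Reconstruction of trees with small branches}\label{sec:app}

We now combine the previous sections. Let $m_0=\max\{q,\,N(8q+1)\}$, which is an absolute constant.

\begin{theorem}\label{thm:main}
Let $o$ be a vertex of a tree $T$ whose largest branches have order $b\ge1$. Suppose that at least $m_0$ branches at $o$ have order $b$, or that the smaller branches have total order at least $2b$. Then $T$ is determined by $X_T$.
\end{theorem}
\begin{proof}
Let $X_{T'}=X_T$. Either hypothesis implies $b<|T|/2$, so Section~\ref{sec:largest} applies. By Proposition~\ref{prop:easy} we may assume that $m\ge m_0$ and that \eqref{eq:standing} holds. By Proposition~\ref{prop:deep} we may assume that $\rho\le4b$. By Lemma~\ref{lem:Sk} and Corollary~\ref{coro:rank}, the sums $S_k$ satisfy the hypotheses of Theorem~\ref{thm:noether} with $d=8q+1$. So $\nu(S_k)>\rho$ for six values of $k\le m$, whereas Lemma~\ref{lem:Sk} allows at most five.
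\end{proof}

\begin{coro}\label{coro:main}
Let $c=1/(m_0+2)$. A tree $T$ of order $n$ that has a vertex all of whose branches have order at most $cn$ is determined by $X_T$. Equivalently, a tree of order $n$ that is not determined by its chromatic symmetric function has an edge with more than $cn$ vertices on each side.
\end{coro}
\begin{proof}
We may assume $n\ge2$. Let $b$, $m$ and $n_0$ be as in Section~\ref{sec:largest}. If $n_0<2b$, then $(m_0+2)b\le n\le(m+2)b$, so $m\ge m_0$. Thus Theorem~\ref{thm:main} always applies. For the second statement, take the edge joining a centroid to one of its largest branches.
\end{proof}

The result passes to the marked graph polynomials of \cite{marked}. Recall that a tree is \emph{strictly weighted} if its vertices carry integer weights larger than $1$.

\begin{coro}
Let $(K,\omega)$ be a strictly weighted tree with at least two vertices and total weight $n$. Suppose that deleting some vertex leaves components of weight at most $cn$. Then $(K,\omega)$ is determined among strictly weighted trees by its $D$-polynomial, and hence by its $M$-polynomial.
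\end{coro}
\begin{proof}
Attach $\omega(v)-1$ leaves to each vertex $v$. This gives a tree $T$ of order $n$ with core $(K,\omega)$, and Corollary~\ref{coro:main} applies to $T$. By \cite[Theorem 5.10]{marked}, $X_T$ is a specialization of the $D$-polynomial of the core, which in turn is a specialization of the $M$-polynomial.
\end{proof}

\begin{remark}
Join a new vertex to the roots of $\lceil 2/c\rceil$ rooted trees whose orders are as equal as possible and sum to $n-1$. By Otter's asymptotic formulas \cite{otter}, the trees obtained in this way form at least an $n^{-O(1)}$ fraction of all trees of order $n$. For large $n$, Corollary~\ref{coro:main} covers all of them.
\end{remark}

Among trees with a vertex whose branches all have order less than $n/3$, Theorem~\ref{thm:main} leaves open only those with $2\le m<m_0$ and $n_0<2b$. The value of $m_0$ comes from Dickson's lemma, and closing this range seems to require a different argument.

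\begin{question}
Does Corollary~\ref{coro:main} hold with $c=1/3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{marked}
J.~Aliste-Prieto, A.~de Mier, R.~Orellana, and J.~Zamora.
\newblock Marked graphs and the chromatic symmetric function.
\newblock arXiv:2202.11787, 2022.

\bibitem{pte}
J.~Aliste-Prieto, A.~de Mier, and J.~Zamora.
\newblock On trees with the same restricted $U$-polynomial and the Prouhet--Tarry--Escott problem.
\newblock {\em Discrete Math.}, 340(6):1435--1441, 2017.

\bibitem{rooted}
J.~Aliste-Prieto, A.~de Mier, and J.~Zamora.
\newblock On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial.
\newblock arXiv:2002.08186, 2020.

\bibitem{az}
J.~Aliste-Prieto and J.~Zamora.
\newblock Proper caterpillars are distinguished by their chromatic symmetric function.
\newblock {\em Discrete Math.}, 315:158--164, 2014.

\bibitem{awan}
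S.~A. Awan.
\newblock First-derivative chromatic symmetric reconstruction for proper trees.
\newblock arXiv:2609.13464, 2026.

\bibitem{burghart}
F.~Burghart.
\newblock Polynomial invariants for rooted trees related to their random destruction.
\newblock arXiv:2302.08394, 2023.

\bibitem{cg}
S.~Chaudhary and G.~Gordon.
\newblock Tutte polynomials for trees.
\newblock {\em J. Graph Theory}, 15(3):317--331, 1991.

\bibitem{egh}
D.~Eisenbud, M.~Green, and J.~Harris.
\newblock Cayley--Bacharach theorems and conjectures.
\newblock {\em Bull. Amer. Math. Soc.}, 33:295--324, 1996.

\bibitem{got}
M.~Gonzalez, R.~Orellana, and M.~Tomba.
\newblock The chromatic symmetric function in the star-basis.
\newblock arXiv:2404.06002, 2024.

\bibitem{gm}
G.~Gordon and E.~McMahon.
\newblock A greedoid polynomial which distinguishes rooted arborescences.
\newblock {\em Proc. Amer. Math. Soc.}, 107:287--298, 1989.

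\bibitem{heil}
S.~Heil and C.~Ji.
\newblock On an algorithm for comparing the chromatic symmetric functions of trees.
\newblock {\em Australas. J. Combin.}, 75(2):210--222, 2019.

\bibitem{liu}
P.~Liu.
\newblock A tree distinguishing polynomial.
\newblock arXiv:1904.03332, 2019.

\bibitem{loebl}
M.~Loebl and J.-S. Sereni.
\newblock Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars.
\newblock {\em Ann. Inst. Henri Poincar\'e D}, 6, 2019.

\bibitem{mmw}
J.~L. Martin, M.~Morin, and J.~D. Wagner.
\newblock On distinguishing trees by their chromatic symmetric functions.
\newblock {\em J. Combin. Theory Ser. A}, 115(2):237--253, 2008.

\bibitem{nw}
S.~Noble and D.~Welsh.
\newblock A weighted graph polynomial from chromatic invariants of knots.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 49(3):1057--1087, 1999.

\bibitem{os}
R.~Orellana and G.~Scott.
\newblock Graphs with equal chromatic symmetric functions.
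\newblock {\em Discrete Math.}, 320:1--14, 2014.

\bibitem{ot}
R.~Orellana and M.~Tomba.
\newblock Proper implies improper for the chromatic symmetric function.
\newblock arXiv:2611.18940, 2026.

\bibitem{otter}
R.~Otter.
\newblock The number of trees.
\newblock {\em Ann. of Math.}, 49:583--599, 1948.

\bibitem{seidenberg}
A.~Seidenberg.
\newblock On the length of a Hilbert ascending chain.
\newblock {\em Proc. Amer. Math. Soc.}, 29:443--450, 1971.

\bibitem{stanley}
R.~P. Stanley.
\newblock A symmetric function generalization of the chromatic polynomial of a graph.
\newblock {\em Adv. Math.}, 111(1):166--194, 1995.

\bibitem{wyz}
Y.~Wang, X.~Yu, and X.-D. Zhang.
\newblock A class of trees determined by their chromatic symmetric functions.
\newblock arXiv:2308.03980, 2023.

\bibitem{zeng}
Z.~Zeng.
\newblock Multiplicity-isolated cores and chromatic symmetric reconstruction of trees.
\newblock arXiv:2608.18179, 2026.

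\end{thebibliography}
\end{document}
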